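# A short arithmetic proof of Kaloshin's extension of the Artin–Mazur theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaloshin proved that, for $1\le r<\infty$, every $C^r$ diffeomorphism of a compact manifold can be approximated by one whose periodic points are all hyperbolic and grow in number at most exponentially with the period. We give a short, self-contained proof. We write down an explicit dense family of polynomial maps for which a parity argument excludes multipliers of modulus one, for all periods at once. The proof uses no algebraic geometry and no genericity argument, and it quotes no theorem from dynamics.

## 1. Introduction

As in [K1], $M$ is a compact smooth manifold without boundary, and $\mathrm{Diff}^r(M)$ carries the $C^r$ topology. A fixed point $x$ of an iterate $g^n$ is *hyperbolic* if $d(g^n)(x)$ has no complex eigenvalue of modulus $1$.

**Theorem.** *Let $1\le r<\infty$. Every nonempty open set $\mathcal U\subset\mathrm{Diff}^r(M)$ contains a diffeomorphism $g$ such that all periodic points of $g$ are hyperbolic and, for some constant $C$,*
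$$\#\mathrm{Fix}(g^n)\le C^n\qquad\text{for all } n\ge1 .$$

### Previous results

Artin and Mazur [AM] used Nash's algebraic approximation of manifolds to prove an exponential bound on the number of *isolated* periodic points for a dense set of $C^r$ maps. The Kupka–Smale theorem gives hyperbolicity of all periodic points on a residual set. These two results cannot be combined by Baire's theorem, because the exponential bound is in general not residual [K2].

The theorem above is the Main Theorem of Kaloshin [K1]; see also [KH, Theorem 1.2]. His is the only earlier proof I know. It has two steps.

1. He embeds $M$ in $\mathbb R^N$, extends the given map to a normally contracting diffeomorphism of a tube into itself, and approximates the extension by a polynomial map. He returns to $M$ by the persistence theorem for normally hyperbolic manifolds [Sa, Fe, HPS].
2. He shows that almost every polynomial map of a given degree has only hyperbolic periodic points. This step uses elimination theory, perturbation of $(z_1^D,\dots,z_N^D)$, Bézout's theorem, Sard's lemma for algebraic sets, and stratification of real analytic sets. Bézout's theorem also gives the count.

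### What is new

We keep Kaloshin's plan of approximating by polynomials in a tube. The new idea is to replace generic polynomials by the explicit maps
$$\frac{(x_1^D,\dots,x_N^D)+2Q(x)}{q},\qquad D\text{ even},\quad q\text{ odd},\quad Q\text{ integral of degree}<D .$$
Rounding coefficients shows that these maps are dense. One degree reduction gives both the count and the hyperbolicity. This replaces all of step 2.

We also shorten step 1. Our extension collapses the normal discs of the tube to points. The invariant manifold then comes from a short contraction argument, given in full, so the persistence theorem is not needed.

Some ingredients have classical models. For $z^D+c$ with $c$ an algebraic integer, each multiplier of period $n$ is $D^n$ times an algebraic integer [Mi, Lemma 3.1]. Lemma 1 uses the same mechanism in several variables, together with the standard device of counting solutions by reducing monomials. Lemma 3 is an easy case of Hadamard's graph transform.

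### Background used

We use the following textbook facts. "Smooth" means $C^\infty$, and $1\le k<\infty$.

- $M$ embeds smoothly in some $\mathbb R^N$ and has a tubular neighbourhood there [Hi].
- $\mathrm{Diff}^k(M)$ is open in $C^k(M,M)$, and the smooth diffeomorphisms are dense in it [Hi]. Composition and inversion are continuous in the $C^k$ topology.
- (Weierstrass) A smooth function defined near a compact subset of $\mathbb R^N$ can be approximated on that set by polynomials, uniformly with all derivatives of order at most $k$.
- (Arzelà–Ascoli) Bounded subsets of $C^{k+1}(M,\mathbb R^N)$ are precompact in $C^k(M,\mathbb R^N)$.

## 2. An explicit dense family of polynomial maps

Call a map $P:\mathbb R^N\to\mathbb R^N$ *good* if its components have the form
$$P_i(x)=\frac{x_i^D+2Q_i(x)}{q},\qquad i=1,\dots,N, \tag{1}$$
where $D\ge2$ is even, $q\ge 1$ is odd, and each $Q_i\in\mathbb Z[x_1,\dots,x_N]$ has total degree less than $D$.

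**Lemma 1.** *If $P$ is good and $n\ge1$, then $P^n$ has at most $D^{Nn}$ fixed points, and all of them are hyperbolic.*

*Proof.* The fixed points of $P^n$ correspond bijectively to the points of
$$S=\{\,y=(y_j)_{j\in\mathbb Z/n}\in(\mathbb R^N)^n:\ P(y_j)=y_{j+1}\text{ for all }j\,\}.$$
On $S$, the $Nn$ coordinates $y_{j,i}$ satisfy
$$y_{j,i}^{\,D}=q\,y_{j+1,i}-2Q_i(y_j).$$
The right side has integer coefficients and total degree less than $D$. So a monomial in the $y_{j,i}$ with some exponent at least $D$ agrees on $S$ with an integer combination of monomials of smaller total degree. By induction on the degree:

> $(*)$ Every monomial agrees on $S$ with an integer combination of the $D^{Nn}$ monomials whose exponents are all less than $D$.

*The count.* Let $S'\subset S$ be finite. Every real function on $S'$ is the restriction of a polynomial. By $(*)$, the space of these functions has dimension at most $D^{Nn}$. Thus $\#S'\le D^{Nn}$, and hence $\#S\le D^{Nn}$.

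*Hyperbolicity.* Fix $y\in S$, and let $A\subset\mathbb R$ be the ring generated by $1$ and the coordinates of $y$. By $(*)$, $A$ is finitely generated as an additive group. Since $D$ is even, the entries of $\frac q2\,dP$ are polynomials with integer coefficients. Hence the matrix
$$\left(\tfrac q2\right)^n d(P^n)(y_0)=\tfrac q2\,dP(y_{n-1})\cdots\tfrac q2\,dP(y_0)$$
has entries in $A$. Its characteristic polynomial is monic of degree $N$, with coefficients in $A\subset \mathbb R$.

Let $\lambda$ be an eigenvalue of $d(P^n)(y_0)$. Then $\mu=(q/2)^n\lambda$ and $\bar\mu$ are both roots of that polynomial. So the ring
$$A[\mu,\bar\mu]=\sum_{0\le k,l<N}A\,\mu^k\bar\mu^{\,l}$$
is finitely generated as an additive group, and so is its subgroup $\mathbb Z[\mu\bar\mu]$.

If $|\lambda|=1$, then $\mu\bar\mu=q^{2n}/4^n$. Since $q$ is odd, the powers of this rational number have unbounded denominators, so $\mathbb Z[\mu\bar\mu]$ is not finitely generated as a group. Therefore $|\lambda|\ne1$. ∎

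For a map $H$ of class $C^k$ near a compact set $T\subset\mathbb R^N$, write
$$\|H\|_k=\max_{0\le j\le k}\ \max_{z\in T}\|d^jH(z)\|,$$
using Euclidean operator norms.

**Lemma 2.** *Let $F$ be a smooth $\mathbb R^N$-valued map defined near a compact set $T\subset\mathbb R^N$. For every $k$ there are good maps $P$ with $\|P-F\|_k$ arbitrarily small.*

*Proof.* By Weierstrass's theorem we may assume that $F$ is a polynomial map. Fix an even $D\ge2$ larger than its degree. For odd $q$, obtain $Q_i$ by rounding each coefficient of $qF_i/2$ down to an integer, and define $P$ by (1). Then $P-F$ has degree $D$, and its coefficients have absolute value at most $2/q$. Let $q\to\infty$. ∎

## 3. Returning to the manifold

Embed $M$ in $\mathbb R^N$, with inclusion $\iota$. Put
$$T=\{z\in\mathbb R^N:\operatorname{dist}(z,M)\le\rho\}.$$
Take $\rho>0$ so small that the nearest-point projection $\pi$ onto $M$ is smooth on a slightly thicker tube, and the fibres of $\pi:T\to M$ are the normal discs of radius $\rho$. In particular, the fibres are convex.

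For $u:M\to\mathbb R^N$ put $\|u\|_k=\|u\circ\pi\|_k$. This norm defines the usual $C^k$ topology. We regard maps into $M$ also as maps into $\mathbb R^N$.

**Lemma 3.** *Let $\mathcal U\subset\mathrm{Diff}^r(M)$ be open, let $f\in\mathcal U$ be smooth, and put $F=f\circ\pi$. If $P:\mathbb R^N\to\mathbb R^N$ is smooth and $\eta=\|P-F\|_{r+1}$ is small enough, then there are $g\in\mathcal U$ and a $C^r$ map $u:M\to T$ such that*
$$\pi\circ u=\mathrm{id}_M,\qquad u\circ g=P\circ u .$$

*Proof.* Let $B$ be the set of smooth maps $u:M\to T$ with $\pi\circ u=\mathrm{id}_M$ and $\|u-\iota\|_{r+1}\le1$. It contains $\iota$. The constants $K$ and $L$ below do not depend on $P$ or on the choice of elements of $B$.

*The graph transform.* Every $u\in B$ satisfies $F\circ u=f$. Since $B$ is bounded in $C^{r+1}$, the chain rule gives
$$\|P\circ u-f\|_{r+1}=\|(P-F)\circ u\|_{r+1}\le K\eta\qquad\text{for all }u\in B. \tag{2}$$

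If $w:M\to\mathbb R^N$ is $C^{r+1}$-close to $f$, then $w(M)\subset T$ and $\pi\circ w$ is a diffeomorphism. Moreover, $w\circ(\pi\circ w)^{-1}$ is a right inverse of $\pi$, and it is $C^{r+1}$-close to $\iota$ by continuity of composition and inversion. By (2), for small $\eta$ this applies to $w=P\circ u$ for every $u\in B$. Hence
$$\Gamma u=P\circ u\circ(\pi\circ P\circ u)^{-1}$$
defines a map $\Gamma:B\to B$. By definition,
$$(\Gamma u)\circ\pi\circ P\circ u=P\circ u. \tag{3}$$

*Contraction.* The maps $v\circ\pi$ with $v\in B$, and their first derivatives, are uniformly bounded on a tube slightly thicker than $T$. They therefore have a common Lipschitz constant $L$ on $T$.

Let $u,v\in B$ and $x\in M$, and put $a=P(u(x))$ and $b=P(v(x))$. The segment from $u(x)$ to $v(x)$ lies in one fibre of $\pi$, on which $F$ is constant. The mean value inequality for $P-F$ therefore gives
$$|a-b|\le\eta\,\|u-v\|_0 .$$
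By (3), $\Gamma u(\pi a)=a$ and $\Gamma v(\pi b)=b$. Hence
$$|\Gamma u(\pi a)-\Gamma v(\pi a)|\le|a-b|+|\Gamma v(\pi b)-\Gamma v(\pi a)|\le(1+L)\,\eta\,\|u-v\|_0 .$$
As $x$ runs over $M$, so does $\pi a$, because $\pi\circ P\circ u$ is a diffeomorphism. Thus, for small $\eta$,
$$\|\Gamma u-\Gamma v\|_0\le\tfrac12\|u-v\|_0 .$$

*The limit.* It follows that $u_j=\Gamma^j\iota$ converges uniformly to a map $u:M\to T$ with $\pi\circ u=\mathrm{id}_M$. The sequence is bounded in $C^{r+1}$, so by Arzelà–Ascoli $u$ is $C^r$ and $u_j\to u$ in $C^r$.

Put $g=\pi\circ P\circ u$. Applying (3) and (2) to $u_j$ and letting $j\to\infty$, we get
$$u\circ g=P\circ u,\qquad \|P\circ u-f\|_r\le K\eta .$$
The inequality shows that $g$ tends to $\pi\circ f=f$ in $C^r$ as $\eta\to0$. Since $\mathcal U$ is open in $C^r(M,M)$, we have $g\in\mathcal U$ for small $\eta$. ∎

## 4. Proof of the Theorem

Choose a smooth $f\in\mathcal U$. By Lemma 2 there is a good map $P$ for which $\|P-f\circ\pi\|_{r+1}$ is small enough for Lemma 3. Let $g\in\mathcal U$ and $u$ be given by that lemma.

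Since $\pi\circ u=\mathrm{id}_M$, the map $u$ and each differential $du(x)$ are injective. Also $u\circ g^n=P^n\circ u$ for all $n\ge1$. So $u$ maps $\mathrm{Fix}(g^n)$ injectively into $\mathrm{Fix}(P^n)$, and Lemma 1 gives
$$\#\mathrm{Fix}(g^n)\le (D^N)^n .$$

At a point $x\in\mathrm{Fix}(g^n)$, differentiating the same identity gives
$$du(x)\circ d(g^n)(x)=d(P^n)(u(x))\circ du(x).$$
Since $du(x)$ is injective, every complex eigenvalue of $d(g^n)(x)$ is an eigenvalue of $d(P^n)(u(x))$. By Lemma 1, none has modulus $1$. Thus every periodic point of $g$ is hyperbolic, and the Theorem holds with $C=D^N$. ∎
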